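# A short proof of the persistence theorem for minimal submanifolds with isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlotto, Li and Wang proved that certain minimal submanifolds with isolated conical singularities survive every small perturbation of the ambient metric, with Lusternik–Schnirelmann and Morse multiplicity bounds. We give a short proof of the full theorem. The linear theory is reduced to Hardy's inequality and one decay estimate, with no index formula. The symmetries are handled by a Lagrange multiplier that acts as a conformal factor. One identity for this multiplier gives both multiplicity bounds, and the solutions are distinct by construction.

## 1. Introduction

White [Wh] showed that a nondegenerate compact family of smooth minimal submanifolds produces minimal submanifolds for every nearby metric, one for each critical point of a function on the family.

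For submanifolds of an $N$-manifold with only strongly isolated singularities, Carlotto, Li and Wang [CLW1] showed that in a generic metric every singular link has Morse index $N$. In [CLW2] they proved the singular analogue of White's result, stated below, and applied it to suspensions of the Veronese projective planes. To my knowledge, theirs is the only previous proof. There are related persistence results for harmonic maps [GL] and, by topological methods, for area minimizers mod 2 [Li].

### 1.1 Definitions

The definitions are those of [CLW2]. Let $(M^N,\bar g)$ be a smooth closed connected Riemannian manifold and let $2\le n<N$. Norms, balls and exponential maps refer to $\bar g$.

An **MSI** is a multiplicity-one stationary integral $n$-varifold such that, at each singular point, some tangent cone has multiplicity one and smooth link. Fix an MSI with regular part $\Sigma$, singular set $P$ and Jacobi operator $L$. Simon's theorem [Si, Theorem 5], Allard's theorem [Al] and elliptic regularity give the following standard description.

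> **(S)** The set $P$ is finite. At $p\in P$ the tangent cone $\mathbf C_p$ is unique and is not a plane. In normal coordinates near $p$, $\Sigma$ is the normal graph over $\mathbf C_p$ of a section $f$ with $|x|^{j-1}|\nabla^jf|\to0$ as $x\to0$, for every $j\ge0$.

Fix $r_0\le1$ such that the balls $B_{3r_0}(p)$, $p\in P$, are disjoint normal balls. Put $\rho=\min\{r_0,\operatorname{dist}(\cdot,P)\}$. Let $\chi$ be a smooth radial cutoff, equal to $1$ on $B_{r_0}$ and to $0$ outside $B_{2r_0}$.

Let $\mathfrak g_p\subset\mathfrak{so}(T_pM)$ be the Lie algebra of the stabilizer of $\mathbf C_p$, and set
$$\mathfrak k=\bigoplus_{p\in P}\big(T_pM\oplus\mathfrak g_p^\perp\big).$$
We also regard $\kappa=(a_p,A_p)\in\mathfrak k$ as the vector field equal to $\chi\cdot(a_p+A_px)$ near each $p$. Its normal part along $\Sigma$ is $\kappa^\perp$. For normal sections put
$$\|u\|^2_{W^{k,2}_\tau}=\sum_{j\le k}\int_\Sigma\rho^{2(j-\tau)-n}|\nabla^ju|^2,\qquad \hat W^{k,2}_\tau=W^{k,2}_\tau+\{\kappa^\perp:\kappa\in\mathfrak k\}.$$

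Given affine maps $F_p$ of $T_pM$ near the identity, let $[F_p]$ be the diffeomorphism of $M$ that equals $x\mapsto x+\chi\cdot(F_px-x)$ near each $p$ and the identity elsewhere. For $\kappa$ small and a metric $g$ near $\bar g$, put
$$\Psi_\kappa=[a_p+e^{A_p}x],\qquad \Xi^g_\kappa=\Psi_\kappa\circ[R_p].$$
Here $R_p$ is the positive inverse square root of the matrix of $(\Psi_\kappa^*g)_p$. Thus
$$(\Xi^g_\kappa)^*g=\bar g\quad\text{on }P.\tag{1}$$
For a small normal section $u$ let $\Sigma(u)=\{\exp_xu(x):x\in\Sigma\}$. The **generalized graph** of $w=(u,\kappa)$ is
$$S(g,w)=\Xi^g_\kappa(\Sigma(u)).$$

Let $\beta_+>1$ be the minimum of $2$ and of all degrees $>1$ of nonzero homogeneous Jacobi fields on the cones $\mathbf C_p$. Let $G=\operatorname{Isom}(M,\bar g)$, a compact Lie group, and let $H$ be the stabilizer of $\Sigma$. Write $LSN(G/H)$ for the least number of critical points of a smooth function on $G/H$, and $MN(G/H)$ for the least number for a smooth Morse function.

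### 1.2 The theorem

**Theorem 1.** *Let $k\ge2$ and $1<\tau<\beta_+$. Assume:*

*(i) the link of each $\mathbf C_p$ has Morse index $N$ and nullity $\dim\mathfrak g_p^\perp$, that is, its effective index and effective nullity vanish;*

*(ii) every Jacobi field in $\hat W^{k,2}_\tau$ is the normal part of a Killing field of $(M,\bar g)$.*

*Then there are a $C^{k+4}$-open neighborhood $\mathcal U$ of $\bar g$ and a constant $C$ with the following properties.*

*(a) For every $g\in\mathcal U$, the manifold $(M,g)$ contains at least $LSN(G/H)$ distinct MSI of the form $\gamma(S(\gamma^*g,w))$, where $\gamma\in G$, $w=(u,\kappa)$ and*
$$\|u\|_{W^{k,2}_\tau}+|\kappa|\le C\|g-\bar g\|_{C^{k+4}}.$$

*(b) For each $q\in\{k+4,k+5,\dots,\infty\}$, a $C^q$-open and dense set of the $C^q$ metrics in $\mathcal U$ admits at least $MN(G/H)$ such MSI.*

This contains Theorem A of [CLW2] in its precise form, Theorem 7.1, where $k\ge n+3$ and $q\ge k+6$. Taking $k=2$ shows in addition that $C^6$ metrics suffice in every dimension.

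### 1.3 What is new

The contribution is the proof, which replaces each of the three main parts of the original argument.

1. **Differentiability.** Appendix A of [CLW2] builds a calculus of bundle maps between weighted Sobolev spaces. We use supremum norms, so it suffices to apply Taylor's formula to one operator on the unit ball (§2).

2. **Linear theory.** The proof in [CLW2] rests on the weighted Fredholm theory and index count of [CLW1]. We observe that (i) makes the second variation coercive near $P$. The Jacobi equation can then be solved in the energy space, where the index is zero by symmetry. A decay estimate shows that the solutions have the required form (§3).

3. **Reduction.** After a Lyapunov–Schmidt reduction, [CLW2] needs three further arguments:
   - velocity estimates, to show that critical points are minimal;
   - the Sard–Smale theorem and an approximation argument, for genericity;
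   - a local uniqueness and compactness argument, for distinctness.

   We instead constrain the integrals of finitely many ambient functions. The constraint gives distinctness. Identity (12) for its multiplier gives minimality and, with the ordinary Sard theorem, genericity (§4).

Several ingredients are borrowed. The maps $\Xi^g_\kappa$ come from [CLW2], which also uses ambient integrals to distinguish solutions and conformal variations for transversality. Separation of variables on minimal cones follows [CHS]. Energy spaces on singular minimal hypersurfaces appear in [Wa]. The decay argument is a Campanato-type iteration by compactness, and Lemma 4 is the Mostow–Palais device of embedding an orbit in a representation.

No result of [CLW1] or [CLW2] is used. Apart from (S), we need only textbook facts.

**Notation.** We write $|S|_g$ for area and $d\mu_g$ for the area measure. For a small function $\phi$ on $M$ put $g_\phi=(1+\phi)^{2/n}g$, so that
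$$|S|_{g_\phi}=|S|_g+\int_S\phi\,d\mu_g.\tag{2}$$
Fix $\alpha\in(0,1)$ and $\sigma\in(\tau,\beta_+)$. In particular $1<\sigma<2$.

## 2. The mean curvature operator

For $x\in\Sigma$ put $\ell=c\rho(x)$, with $c>0$ small and fixed. Choose orthonormal bases of $T_x\Sigma$ and $T_x^\perp\Sigma$, and extend the latter to a normal frame $(e_i)$ by radial parallel transport. Define
$$\psi(y,z)=\exp_{\exp^\Sigma_x(\ell y)}\Big(\ell\sum z^ie_i\Big),\qquad |y|,|z|\le1.$$
For a symmetric 2-tensor $h$ put $h_x=\ell^{-2}\psi^*h$. For a normal section $u$, let $u_x(y)$ be its vector of components in the frame $(e_i)$.

By (S) and compactness, the following hold for small $c$, uniformly in $x$. The normal exponential map embeds $\{|v|\le2c\rho\}$ in $M\setminus P$. Each $\psi$ is a chart on which $\rho$ is comparable to $\rho(x)$. The metrics $\bar g_x$ are uniformly positive, with uniformly bounded derivatives of each order. By scaling, for $j\ge1$,
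$$\|h_x\|_{C^j}\le C\|h\|_{C^j},\qquad\text{and}\qquad \|h_x\|_{C^j}\le C\rho(x)\|h\|_{C^j}\ \text{ if }h=0\text{ on }P.\tag{3}$$

Put $\|u\|_{C^{j,\alpha}_\delta}=\sup\rho(x)^{-\delta}\|u_x\|_{C^{j,\alpha}}$, taking the supremum over all $x$ and all choices of bases. Set
$$X=C^{k,\alpha}_\sigma\oplus\mathfrak k,\qquad Y=C^{k-2,\alpha}_{\sigma-2}.$$
Since $\sigma>\tau$, there is a continuous inclusion $C^{k,\alpha}_\sigma\subset W^{k,2}_\tau$. When $w=(u,\kappa)$ is used as a section, it means $u+\kappa^\perp$.

Suppose that a small generalized graph $S$ has zero mean curvature for some metric. Let $Z$ be a bounded $C^1$ vector field along $S$ with bounded tangential divergence. Then
$$\int_S\operatorname{div}_SZ=0.\tag{4}$$
Indeed, this holds for compactly supported $Z$, and cutting off at distance $s$ from the singular points produces an error $O(s^{n-1})$.

**Lemma 2.** *There is a $C^1$ map $\mathcal F$ from a neighborhood of $(\bar g,0)$ in $C^{k+3}\times X$ to $Y$ with the following properties.*

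*(a) $\mathcal F(g,w)=0$ if and only if $S(g,w)$ is an MSI in $(M,g)$.*

*(b) For each $\phi\in C^\infty(M)$ there is a smooth vector field $Z_\phi$ on $M$, with $Z_0=0$, such that*
$$\tfrac{d}{dt}\big|_{0}\,\mathcal F(\bar g_{t\phi},tw)=L(w+Z_\phi^\perp)-(\nabla\phi)^\perp.$$
*In particular $L:X\to Y$ is bounded.*

*Moreover, $|S(g,w)|_{g'}$ is a $C^1$ function of $(g',g,w)\in C^{k+3}\times C^{k+3}\times X$ near $(\bar g,\bar g,0)$. It may be differentiated under the integral sign, with bounded integrand.*

*Proof.* Let $\xi=(h,u)\in C^{k+2}\times C^{k,\alpha}_\sigma$ be small, with $h=0$ on $P$. Split the mean curvature vector of $\Sigma(u)$ for $\bar g+h$ into a part tangent to $\Sigma(u)$ and a part tangent to the fibres of the tubular neighborhood. The second part defines a normal section $\mathcal H(\xi)$ of $\Sigma$. It vanishes exactly when the mean curvature does.

In the chart at $x$, $\Sigma(u)$ is the graph of $u_x/\ell$, and
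$$\mathcal H(\xi)_x=\ell^{-1}\mathcal M(\bar g_x+h_x,\,u_x/\ell)$$
for an operator $\mathcal M$ independent of $x$. Explicitly, with $F(y)=(y,f(y))$ and $\Pi(v',v'')=v''-Df\,v'$,
$$\mathcal M(\mathsf g,f)=(F^*\mathsf g)^{ij}\,\Pi\big(\partial_i\partial_jF+(\Gamma_{\mathsf g}\circ F)(\partial_iF,\partial_jF)\big),$$
where $\Gamma_{\mathsf g}$ denotes the Christoffel symbols.

By the chain rule and Taylor's formula, $(\varphi,f)\mapsto\varphi\circ F$ is a $C^2$ map $C^{k+1}\times C^{k-1}\to C^{k-1}$ on $\{|f|<1/2\}$. Its derivatives are bounded on bounded sets. All other operations in $\mathcal M$ are differentiations, products and matrix inversions. Hence
$$\mathcal M_x:=\mathcal M\big((\bar g_x,0)+\cdot\,\big):C^{k+2}\times C^{k,\alpha}\to C^{k-2,\alpha}$$
has first and second derivatives bounded on a fixed ball about $0$, uniformly in $x$. Also $\mathcal M_x(0)=0$, because $\Sigma$ is minimal.

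Put $\xi_x=(h_x,u_x/\ell)$. By (3), $\|\xi_x\|\le C\rho(x)^{\sigma-1}\|\xi\|\le C\|\xi\|$. So for small $\xi,\xi'$ and any $\zeta$,
$$\begin{aligned}
\|\mathcal M_x(\xi_x)\|&\le C\rho(x)^{\sigma-1}\|\xi\|,\\
\|D\mathcal M_x(\xi_x)\zeta_x\|&\le C\rho(x)^{\sigma-1}\|\zeta\|,\\
\|(D\mathcal M_x(\xi_x)-D\mathcal M_x(\xi'_x))\zeta_x\|&\le C\rho(x)^{\sigma-1}\|\xi-\xi'\|\,\|\zeta\|.
\end{aligned}$$
Divide by $\ell\rho(x)^{\sigma-2}$ and take the supremum over $x$. This shows that $\mathcal H$ maps into $Y$ and is differentiable, with Lipschitz derivative.

Now define
$$\mathcal F(g,w)=\mathcal H\big((\Xi^g_\kappa)^*g-\bar g,\ u\big),$$
which is allowed by (1). The maps $\Xi^g_\kappa$ belong to a smooth finite-dimensional family, whose parameters $(\kappa,R_p)$ are $C^1$ in $(g,\kappa)$. Pullback by such a family is jointly $C^1$ from $C^{j+1}$ to $C^j$. Hence $\mathcal F$ is $C^1$.

(a) We have $\mathcal F=0$ exactly when $S(g,w)$ has zero mean curvature for $g$. In that case it is stationary by (4). Since $\sigma>1$, its tangent cone at $\Xi^g_\kappa(p)$ is $d\Xi^g_\kappa(\mathbf C_p)$ with multiplicity one. So it is an MSI.

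(b) In normal coordinates $\bar g=I+O(|x|^2)$, so $R_p=I+O(|\kappa|^2)$ when $g=\bar g$. The normal velocity of $S(\bar g_{t\phi},tw)$ at $t=0$ is therefore $w+Z_\phi^\perp$, where $Z_\phi=\frac d{dt}\big|_0\Xi_0^{\bar g_{t\phi}}$. A normal velocity $v$ changes the mean curvature to first order by $Lv$, and the conformal factor changes it by $-(\nabla\phi)^\perp$. The bundle identifications contribute nothing, since the mean curvature vanishes at $t=0$.

Finally, the Jacobian of $\Xi^g_\kappa\circ\exp\circ\,u:(\Sigma,\bar g)\to(M,g')$ at $x$ is $\det(F^*\mathsf g)^{1/2}(0)$, with $\mathsf g=((\Xi^g_\kappa)^*g')_x$ and $f=u_x/\ell$. Repeat the argument above without weights, using the first inequality in (3). It shows that the Jacobian is a $C^1$ map into the bounded continuous functions on $\Sigma$. Since $\Sigma$ has finite area, the last assertion follows. ∎

## 3. The Jacobi operator

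Write $L=\Delta^\perp+V$, where $V$ is symmetric and $|V|\le C\rho^{-2}$. Let $\mathcal W$ be the Hilbert space of normal sections with
$$\|v\|_{\mathcal W}^2=\int_\Sigma|\nabla v|^2+\rho^{-2}|v|^2<\infty.$$
Cutting off near $P$ shows that $C_c^\infty(\Sigma)$ is dense in $\mathcal W$. The inclusion $\mathcal W\subset L^2$ is compact, by Rellich's theorem and the bound $\int_{\{\rho<s\}}|v|^2\le s^2\|v\|^2_{\mathcal W}$. Note also that $Y\subset L^2$.

The symmetric form
$$Q(v,v')=\int_\Sigma\langle\nabla v,\nabla v'\rangle-\langle Vv,v'\rangle$$
is bounded on $\mathcal W$. By density, $Q(v,v')=-\int\langle Lv,v'\rangle$ whenever $v,v'\in\mathcal W$ and $Lv\in L^2$. For $\eta\in C^\infty(M)$ we have
$$Q(\eta v,\eta v)=Q(v,\eta^2v)+\int_\Sigma|\nabla^\Sigma\eta|^2|v|^2.\tag{5}$$

**Proposition 3.** *Assume (i).*

*(a) The space $X$ injects into $\mathcal W$, and $Z^\perp\in\mathcal W$ for every smooth vector field $Z$ on $M$.*

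*(b) If $v\in\mathcal W$ and $Lv\in Y$, then $v\in X$.*

*(c) The kernel $K$ of $L:X\to Y$ is finite-dimensional, and $L(X)=\{f\in Y:f\perp_{L^2}K\}$. In particular $L:X\to Y$ is Fredholm of index zero.*

*Proof.* If $P=\emptyset$ this is classical, so assume $P\ne\emptyset$.

**Step 1: the cones.** Let $\mathbf C=\mathbf C_p$, let $L_\Lambda$ be the Jacobi operator of its link, and put $r=|x|$. Then
$$L_{\mathbf C}=\partial_r^2+\tfrac{n-1}{r}\partial_r-r^{-2}J,\qquad J=(n-1)-L_\Lambda.$$
The index of the link is the number of eigenvalues of $J$ below $n-1$. Its nullity is the multiplicity of the eigenvalue $n-1$.

The Jacobi fields $a^\perp$ and $(Ax)^\perp$ have degrees $0$ and $1$, so they give eigensections of $J$ with eigenvalues $0$ and $n-1$. The map $A\mapsto(Ax)^\perp$ has kernel $\mathfrak g_p$. The map $a\mapsto a^\perp$ is injective: otherwise the closed cone would be invariant under translation along a line, hence smooth at $0$, hence a plane.

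So (i) says that **translations and rotations account for all eigensections of $J$ with eigenvalue at most $n-1$**. In particular $J\ge0$.

Hypothesis (i) also forces $n\ge3$. If $n=2$, the link consists of $m$ great circles, each of index $N-2$ and nullity $2(N-2)$. The index condition reads $m(N-2)=N$, so $N\le4$. The nullity condition then gives $2N\le N(N-1)/2$, so $N\ge5$, a contradiction.

Since $n\ge3$ and $|\nabla Z^\perp|\le C/\rho$, we get $Z^\perp\in\mathcal W$, and $X$ maps into $\mathcal W$. If $u+\kappa^\perp=0$, then $\kappa^\perp=o(\rho)$. Blowing up at $p$ gives first $a_p=0$ and then $A_p=0$. This proves (a).

**Step 2: coercivity.** Let $v$ be compactly supported in $\mathbf C\setminus\{0\}$. By $J\ge0$ and Hardy's inequality along rays,
$$Q_{\mathbf C}(v,v)\ge\int_{\mathbf C}|\partial_rv|^2\ge\frac{(n-2)^2}{4}\int_{\mathbf C}r^{-2}|v|^2.$$
Also $\int_{\mathbf C}|\nabla v|^2\le Q_{\mathbf C}(v,v)+C\int_{\mathbf C}r^{-2}|v|^2$. So $Q_{\mathbf C}$ controls the whole $\mathcal W$-norm on the cone.

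Use the graph in (S) and orthogonal projection to identify normal sections of $\Sigma$ and $\mathbf C$ near $p$. For sections supported in $B_s(p)$, this changes $Q(v,v)$ and $\|v\|^2_{\mathcal W}$ by $o(1)\|v\|_{\mathcal W}^2$ as $s\to0$. Hence there are $c_0>0$ and $s_*\in(0,r_0)$ such that
$$Q(v,v)\ge c_0\|v\|_{\mathcal W}^2\quad\text{for all }v\in\mathcal W\text{ supported in }\textstyle\bigcup_pB_{s_*}(p).\tag{6}$$

Choose $\eta_1^2+\eta_2^2=1$, with $\eta_1$ supported in these balls and $\eta_2=0$ near $P$. Summing (5) over $\eta_1,\eta_2$ and using (6) gives
$$Q(v,v)\ge c_1\|v\|^2_{\mathcal W}-C\|v\|_{L^2}^2\qquad(v\in\mathcal W)$$
for some $c_1>0$. The Fredholm alternative for symmetric forms now applies. The kernel of $L$ in $\mathcal W$ is finite-dimensional, and $Lv=f\in L^2$ has a solution in $\mathcal W$ exactly when $f$ is orthogonal to this kernel.

Since $Y$ is dense in $L^2$, part (c) follows from (b). It remains to prove (b).

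**Step 3: decay over one scale.** Fix $p$. For a section $v$, and for $\kappa=a+Ax$ with $A\in\mathfrak g_p^\perp$, put
$$\|v\|_s^2=s^{-n}\int_{\Sigma\cap B_s(p)}|v|^2,\qquad|\kappa|_s=|a|+s|A|.$$

**Claim.** *There are $C_0,\varepsilon>0$ with the following property. Suppose that $s\le\varepsilon$, $v\in\mathcal W$, $\|v\|_s\le s^\sigma$, and $|Lv|\le\varepsilon\rho^{\sigma-2}$ on $\Sigma$. Then some $\kappa$ satisfies*
$$|\kappa|_s\le C_0s^\sigma,\qquad\|v-\kappa^\perp\|_{s/2}\le(s/2)^\sigma.$$

First consider a Jacobi field $v$ on $\mathbf C\cap B_1$ with
$$\|v\|_1\le1,\qquad\int_{\mathbf C\cap B_{1/2}}r^{-2}|v|^2<\infty.\tag{7}$$
Let $(\varphi_j)$ be an orthonormal eigenbasis of $J$, with eigenvalues $\beta_j(\beta_j+n-2)$ and $\beta_j\ge0$. The coefficient of $\varphi_j$ in $v$ is a combination of $r^{\beta_j}$ and $r^{2-n-\beta_j}$. The second is excluded by (7). So
$$v=\sum_j d_jr^{\beta_j}\varphi_j,\qquad\|v\|_s^2=\sum_j\frac{d_j^2\,s^{2\beta_j}}{2\beta_j+n}.$$
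By Step 1, the terms with $\beta_j\le1$ sum to some $\kappa^\perp$, with $|\kappa|_1\le C_0$ for a constant $C_0$ depending only on $\mathbf C$. All other terms have $\beta_j\ge\beta_+$. Hence
$$\|v-\kappa^\perp\|_{1/2}\le2^{-\beta_+}<2^{-\sigma}.\tag{8}$$

Suppose the Claim fails for this $C_0$. Then there are counterexamples $v_i$ with $s_i\le\varepsilon_i\to0$. Put $\tilde v_i(x)=s_i^{-\sigma}v_i(s_ix)$ on $s_i^{-1}\Sigma$, with the rescaled metric. On $B_1$ these sections have $L^2$ norm at most $1$. They satisfy $|L\tilde v_i|\le\varepsilon_ir^{\sigma-2}$, so $L\tilde v_i\to0$ in $L^2$.

Inequality (6) is scale invariant. Together with (5), it gives
$$\int|\nabla(\eta\tilde v_i)|^2+r^{-2}|\eta\tilde v_i|^2\le C_\eta\qquad\text{for each }\eta\in C_c^\infty(B_1).$$
By (S) and Rellich's theorem, a subsequence converges in $L^2_{\rm loc}(B_1\setminus\{0\})$ to a Jacobi field $v$ on the cone satisfying (7). The same bound gives $\int_{B_t}|\tilde v_i|^2\le Ct^2$ for $t\le1/2$, so no $L^2$ mass is lost at the vertex.

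With $\kappa$ from (8), we therefore have $\|\tilde v_i-\kappa^\perp\|_{1/2}<2^{-\sigma}$ for large $i$. Scaling back contradicts the choice of $v_i$. This proves the Claim.

**Step 4: iteration.** Let $v\in\mathcal W$ with $Lv\in Y$. By Lemma 2(b), $|L\kappa^\perp|\le C_1|\kappa|_1\rho^{\sigma-2}$. Put $s_j=2^{-j}s_0$, where $s_0\le\min\{\varepsilon,r_0\}$ is so small that
$$C_0C_1\sum_{j\ge0}s_j^{\sigma-1}\le\varepsilon/2.$$
After multiplying $v$ by a constant, we may assume that $\|v\|_{s_0}\le s_0^\sigma$ and $|Lv|\le\frac\varepsilon2\rho^{\sigma-2}$.

We obtain inductively $\kappa_0,\kappa_1,\dots$ such that $v_j=v-\sum_{i<j}\kappa_i^\perp$ satisfies
$$\|v_j\|_{s_j}\le s_j^\sigma,\qquad|\kappa_j|_{s_j}\le C_0s_j^\sigma.$$
Indeed, $|\kappa_i|_1\le C_0s_i^{\sigma-1}$ for $i<j$. So $|Lv_j|\le\varepsilon\rho^{\sigma-2}$, and the Claim applies to $v_j$ at scale $s_j$.

The sum $\kappa=\sum_j\kappa_j$ converges, and $\sum_{i\ge j}|\kappa_i|_{s_j}\le Cs_j^\sigma$. Hence $\|v-\kappa^\perp\|_{s_j}\le Cs_j^\sigma$ for all $j$.

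Do this at every $p\in P$, obtaining $\kappa\in\mathfrak k$. Since $L(v-\kappa^\perp)\in Y$, interior Schauder estimates at scale $\rho$ give $v-\kappa^\perp\in C^{k,\alpha}_\sigma$. This proves (b). ∎

We record two consequences. First, (a) and (b) show that normal parts of Killing fields lie in $K$. Since $X\subset\hat W^{k,2}_\tau$, hypothesis (ii) gives
$$K=\{Z^\perp:Z\text{ a Killing field}\}.$$
Second, $(\nabla\phi)^\perp\in Y$ for smooth $\phi$, so Lemma 2(b) gives $LZ_\phi^\perp\in Y$. Hence $Z_\phi^\perp\in X$.

## 4. Proof of Theorem 1

### 4.1 The orbit as a submanifold of Euclidean space

The group $G$ acts orthogonally on $L^2(M,\bar g)$ by $\gamma\cdot\phi=\phi\circ\gamma^{-1}$. Given a finite-dimensional invariant subspace $E\subset C^\infty(M)$, define the *moment* $m_g(S)\in E$ by
$$\langle m_g(S),\phi\rangle=\int_S\phi\,d\mu_g\qquad(\phi\in E).$$
Then $m_g(\gamma S)=\gamma\cdot m_{\gamma^*g}(S)$. By (2) and Lemma 2, $m_{g'}(S(g,w))$ is $C^1$ in $(g',g,w)$.

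**Lemma 4.** *One can choose $E$ so that the stabilizer of $b_0=m_{\bar g}(\Sigma)$ is exactly $H$.*

*Proof.* Let $E_j$ be the sum of the first $j$ eigenspaces of the Laplacian of $\bar g$, and let $H_j$ be the corresponding stabilizer. The $H_j$ form a decreasing sequence of closed subgroups. Their dimensions, and then their numbers of components, eventually stop decreasing, so the sequence is eventually constant.

The union of the $E_j$ is dense in $C^0(M)$. Hence $\bigcap H_j$ is the stabilizer of the area measure of $\Sigma$, which is $H$. ∎

Fix this $E$. Then $\mathcal O=G\cdot b_0$ is a compact submanifold of $E$ diffeomorphic to $G/H$. Put $T=T_{b_0}\mathcal O$. Thus $T$ is a space of functions on $M$.

If $\Sigma$ moves with velocity $Z$, the derivative of $\int\phi\,d\mu_{\bar g}$ is
$$\int_\Sigma\operatorname{div}_\Sigma(\phi Z)+\langle(\nabla\phi)^\perp,Z\rangle.$$
By (4), the derivative of the moment is therefore $m'(Z^\perp)$, where
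$$\langle m'(v),\phi\rangle=\int_\Sigma\langle(\nabla\phi)^\perp,v\rangle.$$
Applying this to Killing fields shows that $m'$ maps $K$ onto $T$. If $Z$ is Killing and $m'(Z^\perp)=0$, then $Z$ lies in the Lie algebra of $H$, so $Z^\perp=0$. Thus **$m':K\to T$ is an isomorphism**.

For $\phi\in E$ and $w\in X$ it follows that
$$\tfrac d{dt}\big|_0\,\mathcal F(\bar g_{t\phi},tw)=0\quad\Longrightarrow\quad\phi\perp T.\tag{9}$$
Indeed, $(\nabla\phi)^\perp=L(w+Z_\phi^\perp)$ is then orthogonal to $K$ by Proposition 3(c). This says that $\phi\perp m'(K)=T$.

### 4.2 The constrained problem

For $g$ near $\bar g$ in $C^{k+3}$, we seek $(w,\lambda)\in X\times T$ such that
$$S(g_\lambda,w)\text{ is minimal for }g_\lambda,\qquad m_g\big(S(g_\lambda,w)\big)-b_0\perp T.\tag{10}$$
Let $\pi:E\to T$ be the orthogonal projection. The solutions of (10) are the zeros of the $C^1$ map
$$(g,w,\lambda)\longmapsto\Big(\mathcal F(g_\lambda,w),\ \pi\big(m_g(S(g_\lambda,w))-b_0\big)\Big)\in Y\times T.$$

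Its derivative in $(w,\lambda)$ at $(\bar g,0,0)$ differs from $(w,\lambda)\mapsto(Lw,0)$ by an operator of finite rank. So it is Fredholm of index zero. If $(w,\lambda)$ is in its kernel, then (9) gives $\lambda=0$. Then $w\in K$ and $m'(w)=0$, so $w=0$. The derivative is therefore invertible.

By the implicit function theorem, (10) has a unique solution $(w(g),\lambda(g))$ in a small ball about $0$. It is $C^1$ in $g$, and
$$\|w(g)\|_X+|\lambda(g)|\le C\|g-\bar g\|_{C^{k+3}}.\tag{11}$$
Write $S_g=S(g_{\lambda(g)},w(g))$.

Let $\theta\in H$. In normal coordinates at $p$ and $\theta(p)$, it is an orthogonal map taking $\mathbf C_p$ to $\mathbf C_{\theta(p)}$. So pushforward $\theta_*$ is an isometry of $X$. Because $\chi$ is radial and positive square roots are unique,
$$S(g,\theta_*w)=\theta\big(S(\theta^*g,w)\big).$$
Also $\theta$ fixes $b_0$ and preserves $T$. Hence $\theta$ carries the solution of (10) for $\theta^*g$ to a solution for $g$ of the same norm. By uniqueness, $S_g=\theta(S_{\theta^*g})$ and $\lambda(g)=\theta\cdot\lambda(\theta^*g)$.

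For $b=\gamma\cdot b_0\in\mathcal O$ we may therefore define, independently of the choice of $\gamma$,
$$S_{g,b}=\gamma(S_{\gamma^*g}),\qquad\lambda_g(b)=\gamma\cdot\lambda(\gamma^*g)\in T_b\mathcal O.$$
Set also
$$\mathcal A_g(b)=|S_{g,b}|_g,\qquad\nu_g(b)=m_g(S_{g,b})-b.$$
By (10), $S_{g,b}$ is an MSI for the metric $g_{\lambda_g(b)}$, and $\nu_g(b)$ is normal to $\mathcal O$ at $b$.

Let $\mathcal U$ be a small ball about $\bar g$ in $C^{k+4}$. The map $(g,\gamma)\mapsto\gamma^*g$ is $C^1$ into $C^{k+3}$ and preserves the distance to $\bar g$. Using local sections of $G\to\mathcal O$, we see that $\lambda$, $\mathcal A$ and $\nu$ are $C^1$ on $\mathcal U\times\mathcal O$. Since $\nu_{\bar g}=0$, shrinking $\mathcal U$ makes $\nu$ uniformly as small as we wish.

### 4.3 Distinctness and existence

For small $\nu$, the point $b$ is the unique point of $\mathcal O$ nearest to $m_g(S_{g,b})=b+\nu_g(b)$. So **distinct points $b$ give distinct submanifolds $S_{g,b}$**.

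Fix $g$ and $b$. By (2), the area of $S_{g,b'}$ in the metric $g_{\lambda_g(b)}$ is
$$\mathcal A_g(b')+\big\langle\lambda_g(b),\,b'+\nu_g(b')\big\rangle.$$
By the last assertion of Lemma 2, its derivative in $b'$ is the integral of the divergence of the velocity field. Both that field and its divergence are bounded. Since $S_{g,b}$ is minimal for this metric, (4) shows that the derivative vanishes at $b'=b$. Thus
$$d\mathcal A_g(e)=-\langle\lambda_g,\ e+\partial_e\nu_g\rangle\qquad(e\in T_b\mathcal O).$$
The tangential part of $\partial_e\nu_g$ is $-W_{\nu_g}e$, where $W_\nu$ is the symmetric shape operator of $\mathcal O\subset E$ in the normal direction $\nu$. Therefore
$$\boxed{\ \nabla\mathcal A_g=-(I-W_{\nu_g})\,\lambda_g.\ }\tag{12}$$

The right side is $C^1$ in $(g,b)$. So $\mathcal A_g$ is a $C^2$ function, depending continuously on $g$ in the $C^2$ topology. Since $\nu_g$ is small, $I-W_{\nu_g}$ is invertible. Hence **the critical points of $\mathcal A_g$ are exactly the zeros of $\lambda_g$**, and a critical point is nondegenerate exactly when the zero is.

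At a zero $b=\gamma\cdot b_0$, the submanifold
$$S_{g,b}=\gamma\big(S(\gamma^*g,w(\gamma^*g))\big)$$
is an MSI for $g$ itself, and (11) gives the required estimate. By Lemma 5 below, $\mathcal A_g$ has at least $LSN(G/H)$ critical points. This proves (a).

### 4.4 Genericity

Let $\phi\in E$ and put $\dot\lambda=\frac d{dt}\big|_0\lambda(\bar g_{t\phi})$. Differentiate the first condition in (10) along $g=\bar g_{t\phi}$. The metric $g_{\lambda(g)}$ agrees to first order with $\bar g_{t(\phi+\dot\lambda)}$. So (9) gives $\phi+\dot\lambda\perp T$, that is, $\dot\lambda=-\pi\phi$.

By equivariance, the derivative at $\phi=0$ of
$$E\ni\phi\longmapsto\lambda_{g_\phi}(b)\in T_b\mathcal O$$
is surjective for $g=\bar g$ and every $b$. Since $\mathcal O$ is compact, we may shrink $\mathcal U$ so that this holds for every $g\in\mathcal U$.

Fix $g\in\mathcal U$, and let $\phi$ range over a small ball in $E$. Then $\{(\phi,b):\lambda_{g_\phi}(b)=0\}$ is a $C^1$ manifold of dimension $\dim E$. Sard's theorem holds for $C^1$ maps between manifolds of equal dimension. So almost every $\phi$ is a regular value of the projection of this manifold to $E$. For such $\phi$, all zeros of $\lambda_{g_\phi}$ are nondegenerate, and $\mathcal A_{g_\phi}$ is Morse.

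If $g$ is $C^q$, with $k+4\le q\le\infty$, then $g_\phi\to g$ in $C^q$ as $\phi\to0$. So the metrics for which $\mathcal A_g$ is Morse are $C^q$-dense. They form an open set, because being Morse is a $C^2$-open condition.

For such a metric, a smooth function $C^2$-close to $\mathcal A_g$ is Morse and has the same number of critical points. That number is therefore at least $MN(G/H)$. This proves (b). ∎

## Appendix. Critical points of functions of finite regularity

The number $LSN$ is defined by smooth functions, whereas $\mathcal A_g$ is only known to be $C^2$. This makes no difference.

**Lemma 5.** *A $C^1$ function $f$ on a smooth closed manifold $\mathcal O$ has at least $LSN(\mathcal O)$ critical points.*

*Proof.* We may assume that the critical set $D$ is finite. Let $x\notin D$. By Whitney approximation on $\mathcal O\setminus D$, there is a continuous function $f_x$ that equals $f$ on $D$, is smooth off $D$, and satisfies $df_x(\nabla f)>0$ off $D$. After adding a small bump near $x$, we may assume $f_x(x)\notin f(D)$.

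Choose a smooth nondecreasing $\vartheta:\mathbb R\to\mathbb R$ that is locally constant near $f(D)$ and has $\vartheta'(f_x(x))>0$. Then $F_x=\vartheta\circ f_x$ is smooth on all of $\mathcal O$. It satisfies $dF_x(\nabla f)\ge0$, with strict inequality on a neighborhood of $x$.

Countably many such neighborhoods, with centers $x_i$, cover $\mathcal O\setminus D$. For sufficiently small $\varepsilon_i>0$, the series $\sum\varepsilon_iF_{x_i}$ converges in $C^\infty$. Its sum has no critical point outside $D$. ∎
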